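# How Much Competition Gives a Single Link a Macroscopic Impact?

Claude

*Autonomous unpublished manuscript*

**When links compete for addition to a network, a bounded number of competitors never produces a macroscopic jump of the largest cluster, whereas global competition does. Here we locate the boundary between these behaviors. If the link with the smallest sum of cluster sizes is chosen from $m$ candidates on $N$ nodes, a single link has a macroscopic impact exactly when $m$ is at least of order $\ln\ln\ln N$. The last macroscopic jump creates a cluster containing the fraction $\theta=2/[1+(\ln\ln N)^{1/m}]$ of all nodes, and the largest gap lies between $\theta N/3$ and $\theta N/2$, up to $o(N)$. This law is proved for every sequence $m(N)$. For clique competition the threshold is of order $\ln\ln N$, which is exponentially larger.**

A growing network becomes connected very abruptly if each new link is selected from several random candidates so as to keep clusters small [1]. Nagler, Levina and Timme [2] asked whether one link can then change the largest cluster by a macroscopic amount. They proved that it can under global competition, and more generally when the largest cluster can only be overtaken or doubled. With few competitors their simulations showed a gap that vanishes as $N\to\infty$. They therefore attributed macroscopic gaps to global or similarly extreme competition.

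Riordan and Warnke [3,4] proved that the transition is continuous for any fixed number $m$ of candidate links, with a second largest cluster of size $O(N/(\ln\ln N)^{1/(2m-1)})$. They also showed that a suitable rule with a diverging number of choices builds a giant cluster within $o(N)$ links [3]. Waagen and D'Souza [5] achieved this with a degree-based rule, and the review [6] describes the limit $m\to\infty$ as giving a jump that spans the whole system. Growth within $o(N)$ links does not, however, imply a jump caused by one link. Single-link jumps are known for other mechanisms, such as an adaptive cap on cluster sizes [7]. For the processes of [2], these works determine neither how much competition a jump requires nor how high it is.

Here we answer both questions for edge competition, and the first for clique competition. Complete proofs are in the Supplementary Information below.

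## The crossover from weakly to strongly discontinuous transitions

Start from $N$ isolated nodes. In *edge competition*, each step draws $m$ ordered pairs of nodes, independently and uniformly. The *score* of a pair is the sum of its two cluster sizes, and the pair of lowest score is linked. Ties go to the pair drawn first, and intra-cluster links are allowed.

Let $C_1(t)\ge C_2(t)$ be the two largest cluster sizes after $t$ links. The largest gap is $\Delta C_{\max}=\max_t[C_1(t+1)-C_1(t)]$. In the terminology of [2], a transition is *strongly discontinuous* if $\Delta C_{\max}/N$ stays away from zero and *weakly discontinuous* if it tends to zero. We write whp for "with probability tending to one" and put

$$\theta=\frac{2}{1+(\ln\ln N)^{1/m}}.\tag{1}$$

**Theorem 1.** *For edge competition with any $m=m(N)\ge1$, whp*

$$\frac{\theta}{3}-o(1)\le\frac{\Delta C_{\max}}{N}\le\frac{\theta}{2}+o(1).\tag{2}$$

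*Suppose that $\theta$ is bounded away from zero, and let $L^*$ be the last link that raises $C_1$ by at least $\theta N/4$. Then whp this link causes a gap of $\Delta C_{\max}-o(N)$,*

$$C_1(L^*)=(\theta+o(1))N,\tag{3}$$

*and $C_2=o(N)$ from then on.*

There are thus three regimes.

- **(i)** For $m\ll\ln\ln\ln N$ the transition is weakly discontinuous, even if $m\to\infty$.
- **(ii)** For $m\sim\lambda\ln\ln\ln N$ it is strongly discontinuous, and the jump reaches the height $1-\tanh(1/(2\lambda))$.
- **(iii)** For $m\gg\ln\ln\ln N$ the jump connects almost all nodes, and the gap is at least $(1/3-o(1))N$, as under global competition.

Neither constant in (2) can be improved for general $m(N)$. For fixed $N$ and $m\to\infty$, every merger joins the two smallest clusters with probability tending to one. The gap is then $N/2$ for $N=2^j$ and $N/3$ for $N=3\cdot2^j$.

## Stragglers set the height of the jump

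The following picture is a guide to the proof. A macroscopic gap needs a reservoir of large clusters of similar size, the "powder keg" of Friedman and Landsberg [8]. Suppose that this *bulk* holds a fraction $\mu$ of the nodes. Its cluster sizes must double about $\log_2N$ times, and each doubling leaves some stragglers behind.

Two bulk clusters typically merge only when all $m$ candidates lie inside the bulk, which has probability $\mu^{2m}$. A straggler can join the bulk once all candidates merely touch the bulk, which has probability $[\mu(2-\mu)]^m$. The fraction lost per doubling is therefore roughly $\exp[-f(\mu)^m]$, where

$$f(\mu)=\frac{2-\mu}{\mu}.$$

The bulk shrinks until this loss is about $1/\ln N$. That happens when $f(\mu)^m=\ln\ln N$, that is, at $\mu=\theta$.

For the upper bound we adapt the method of [4], which adds up the stragglers over all scales. The lower bound must overcome an obstacle. If many bulk clusters had almost the same size, bulk mergers would be much faster than $\mu^{2m}$, leaving no time to collect the stragglers. We show that absorption of small clusters makes the bottom of the bulk grow exponentially faster than its top, which prevents this acceleration.

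## Clique competition needs exponentially more choices

In *clique competition*, each step draws $k\ge2$ independent uniform nodes and links the two whose cluster sizes are smallest. Ties again go to earlier draws, and the link may be intra-cluster. A straggler's advantage over a bulk merger is now only a factor of order $k$.

**Theorem 2.** *For clique competition with $k\le\frac1{60}\ln\ln N$, whp $\Delta C_{\max}=o(N)$. There is an absolute constant $\alpha$ such that whp $\Delta C_{\max}\ge N/5$ whenever $k\ge\alpha\ln\ln N$.*

## Discussion

Macroscopic single-link gaps do not need global information. In edge competition, a triple logarithm of the system size is both necessary and sufficient, and the height of the jump varies continuously with the strength of competition. Edge and clique competition behave alike in the simulations of [2], yet their thresholds are exponentially far apart.

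Some questions remain. We do not determine the ratio $\Delta C_{\max}/(\theta N)$ within $[1/3,1/2]$, the rate at which the gap vanishes in regime (i), or the threshold constant for clique competition.

## Supplementary Information

### S1. Notation and tools

The *size* of a node is the size of its cluster. After $t$ links:

- $T_t(x)$ is the fraction of nodes of size at least $x$;
- $q_t(x)$ is the fraction of ordered pairs of score at least $x$;
- $\chi_t$ is the mean size of a node;
- $S_t$ is the score of the next link added.

An argument $x+$ indicates strict inequality. Probabilities for one step are conditional on the past. We often drop $t$, and we omit integer parts where they affect only constants. The graph almost surely becomes connected, so the hitting times below are finite. We use four facts.

**(F1)** $T(x)$ is nondecreasing in time and changes only in steps with $S\ge x$. Likewise $T(x+)$ changes only if $S>x$. Each change is at most $2x/N$.

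**(F2)** In edge competition, $P(S\ge x)=q(x)^m$. A given pair of score $s$ wins with probability between $N^{-2}q(s)^{m-1}$ and $mN^{-2}q(s)^{m-1}$.

**(F3)** We have $1-(1-T(x))^2\le q(x)\le1-(1-T(x/2))^2$ and $q((x+u)+)\le T(u+)^2+2T(x+)$.

**(F4)** For any node set $V$, at most $|V|/y$ steps merge two clusters of size at least $y$ of which at least one lies inside $V$. Indeed, each such step reduces the number of clusters of size at least $y$ inside $V$. Each increase of that number uses at least $y$ fresh nodes of $V$.

**Lemma 1.** *Let $X_t\ge0$ and $Y_t\in\{0,1\}$ be determined by step $t$. Suppose that between two stopping times $\sum Y_t\le n$, and that the conditional means of $X_t$ and $X_t^2$ are at most $\rho\le1$ times that of $Y_t$. Then*

$$P\Big(\sum X_t\ge\rho n+r\Big)\le 2\rho n/r^2.$$

*Proof.* The variable $X_t-\rho Y_t$ has nonpositive conditional mean. Its conditional second moment is at most $2\rho$ times the conditional mean of $Y_t$. The martingale part of the sum therefore has variance at most $2\rho n$, and Chebyshev's inequality applies. ∎

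### S2. Two macroscopic clusters cannot coexist above the level θ

**Lemma 2.** *Fix $\varepsilon>0$. In edge competition, whp there is no time at which $C_2\ge\varepsilon N$ and $T(\sqrt N)\ge\theta+\varepsilon$.*

*Proof.* We may assume $\theta+\varepsilon\le1$. Since $f(\theta)^m=\ln\ln N$, this gives $m=O(\ln\ln\ln N)$. Fix $\eta$ small in terms of $\varepsilon$, with $1/\eta$ an integer.

Suppose such a time $t^*$ exists. By pigeonhole there are $x_0=N^{i\eta/2}$ and $x_1=N^{(i+1)\eta/2}\le\sqrt N$, and a multiple $\mu\in[\theta+\varepsilon,1]$ of $\eta$, such that

$$\mu-2\eta\le T_{t^*}(x_1)\le T_{t^*}(x_0)\le\mu.\tag{4}$$

There are boundedly many choices of $(i,\mu)$, so fix one. Put $A=5\eta^{-2}(\mu-4\eta)^{-2m}$, which is $(\ln\ln N)^{O(1)}$. Consider $x\le x_1$ with $y:=\eta x/(4A)\ge2x_0$, and set $\Delta=AN/x$. Let $\tau_x\le t^*$ be the first time with $T(x)\ge\mu-3\eta$, and let $W$ be the set of nodes of size at least $x$ at that time.

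*Coalescence.* At each later step, take the $\eta N$ nodes of $W$ of smallest size, and let $b$ be the largest of their sizes. Then $q(2b)\ge(\mu-4\eta)^2$. While $b\le\eta N/2$, at least half of the pairs among these nodes join different clusters. By (F2), two clusters meeting $W$ then merge with probability at least $5/(2A)$.

At most $N/x$ such mergers are possible, so Chernoff's bound gives $b>\eta N/2$ within $4\Delta/5$ steps. Any two clusters larger than $\eta N/2$ merge with probability at least $(\eta/2)^{2m}=N^{-o(1)}$ per step. Hence $C_1(\tau_x+\Delta)\ge(\mu-4\eta)N$, except with probability $o(N^{-1/3})$. But $C_1(t^*)\le(\mu-\varepsilon)N$ by (4), so $t^*<\tau_x+\Delta$.

*Stragglers exist.* By (4) and (F1), at least $\eta N-2x$ nodes pass size $x$ between $\tau_x$ and $t^*$. The intervening links touch at most $2\Delta$ of the clusters present at $\tau_x$. Those smaller than $y$ contain at most $2\Delta y=\eta N/2$ nodes. So at time $\tau_x$ the clusters with size in $[y,x)$ contain $Z_0\ge\eta N/3$ nodes.

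*Stragglers survive.* As long as $T(x_0)\le\mu$, (F2) and (F3) show that a step touches a given one of these clusters with probability at most

$$p=2m(x/N)[\mu(2-\mu)]^{m-1}.$$

Put $H=p\Delta$. Since $f(\mu)/f(\theta)\le\theta/(\theta+\varepsilon)$ and $\eta$ is small,

$$\frac{H}{\ln\ln N}\le O(m)\left[\frac{(1+\varepsilon/2)\,\theta}{\theta+\varepsilon}\right]^m\to0.$$

The limit holds if $m\to\infty$ because the bracket is at most $(1+\varepsilon/2)/(1+\varepsilon)$. It holds for bounded $m$ because then $\theta\to0$. Subsequences cover the general case.

Let $Z_j$ count the nodes in those of the clusters that are untouched after $j\le\Delta$ steps. It drops by at most $2x$ per step, and by at most $pZ_j$ in expectation. Stopped when $T(x_0)>\mu$, the process $(1-p)^{-j}Z_j$ is a submartingale. Its martingale part has variance at most $2xHe^{4H}Z_0$. By Doob's inequality, $Z_j\ge e^{-2H}Z_0/2$ throughout, except with probability $o(N^{-1/3})$.

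*Summation.* At time $t^*$, the sizes in $[y,x)$ thus hold a fraction at least $\eta e^{-2H}/6=(\ln N)^{-o(1)}$ of all nodes. There are $(\ln N)^{1-o(1)}$ disjoint windows $[y,x)$, and whp the estimates hold for all of them. Their total fraction exceeds one, a contradiction. ∎

### S3. The bulk survives from one scale to the next

Fix $\varepsilon>0$ and suppose $\theta\ge20\varepsilon$, so that $m\to\infty$. Choose constants $\gamma$, $\eta$, $1/K$, $\delta$ in this order, each sufficiently small in terms of $\varepsilon$ and its predecessors. Put $\kappa=\gamma/16$. Implicit constants do not depend on $\delta$ or $m$.

**Lemma 3.** *Let $\theta-2\varepsilon\le\mu\le\theta-\varepsilon$, $1\le x\le\delta N$ and $\ell=(\ln N)^{-2}+x/N$. Suppose that $T(x)\ge\mu$ and $\chi\le Kx$ at a stopping time. For large $N$, with conditional probability at least $1-O(x/N)-(\ln N)^{-2}$, there is a stopping time at or after it at which*

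$$T(Kx)\ge\mu-\ell,\qquad\chi\le K^2x.$$

*Proof.* Put $x'=Kx$, $y=K^2x/8$ and $d=\kappa y/10$, so that $x'\le d$.

Rank the nodes by decreasing current size. Let $Q(r)$ be the size at rank $rN$, so that $T(Q(r))\ge r>T(Q(r)+)$. Let $R(r,r')$ be the set of nodes with ranks in $(rN,r'N]$. The function $a(t)=Q_t(\mu-\eta)$ is nondecreasing, and initially $a<y$ because $\chi\le Kx$.

Let $\tau$ be the first time with $T(x')\ge\mu-\ell$, and $\sigma$ the first time with $a\ge3y$. Step 1 shows that $\chi\le K^2x$ up to time $\sigma$. Steps 2–4 show that $\tau\le\sigma$.

**Step 1: no cluster runs ahead.** With probability $1-O(x/N)$, for all $t\le\sigma$ after the start,

$$\chi_t\le K^2x,\qquad T_t(s+)\le\eta\quad\text{for }s\ge\max\{2a(t-1),2y\}.\tag{5}$$

Call a step *bad* if $S_t>2a(t)$. Let $X_t=(S_t/x)^2$ for bad steps and $X_t=0$ otherwise. A cluster larger than $2a(t-1)$ was either present at the start or formed by a bad step. While $\sum X\le N/x$, the squared sizes of such clusters therefore sum to at most $(K+1)xN$. This gives $\chi_t\le(K+1)x+6y$ and $T_t(s+)\le(K+1)x/s$, which imply (5).

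It remains to bound $\sum X$. We stop the sum at $\sigma$ or once it exceeds $N/x$. Write $\bar q=q(2a+)$. Since $q(s)\le4\chi/s$,

$$P(S>s,\ \text{bad})\le\bar q^{\,m-5}\min\{1,4K^2x/s\}^5.$$

So $X$ and $X^2$ have conditional means $O(\bar q^{\,m-5})$.

Let $Y$ indicate a merger of two clusters of size at least $x$. By (F4), $\sum Y\le N/x$. Nodes in $R(\mu-\eta/2,\mu)$ have sizes between $x$ and $a<3y\le\eta N/4$. So at least $\eta^2N^2/8$ of their pairs join different clusters. Pairs within $R(\mu-\eta,\mu-\eta/2)$ have scores that are at least as large, but at most $2a$. By (F2),

$$P(Y=1)\ge\frac{\eta^2}{8}\Big(\bar q+\frac{\eta^2}{4}\Big)^{m-1}.$$

Lemma 1 applies with $\rho=O((1+\eta^2/4)^{-m})=o(1)$ and proves the claim. From now on we stop, and count a failure, if (5) is violated.

**Step 2: finding a gap in the size distribution.** Let $t_0$ be the first time with $a\ge y$. We may assume $t_0<\tau$. By (5), $T_{t_0}(2y+)\le\eta$. Call clusters of size at least $y$ *bulk*, and a merger of two of them a *bulk merger*. For $t_0\le t<\tau$,

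$$\mu-\eta\le T_t(y)\le T_t(x')<\mu.\tag{6}$$

Suppose that at most $\kappa N/y$ bulk mergers occur between times $t$ and $t'$, where $t_0\le t\le t'<\tau$. Then

$$T_{t'}((s+d)+)\le T_t(s+)+\gamma\qquad\text{for }y\le s\le3y.\tag{7}$$

Indeed, a node whose size passes from at most $s$ to more than $s+d$ does one of three things.

- It newly enters the bulk. By (6), at most $\eta N$ nodes do so.
- It takes part in a bulk merger while of size at most $4y$. At most $8\kappa N$ nodes do so.
- Its cluster, while of size at most $4y$, gains more than $d$ nodes from outside the bulk. All such gains total at most $\eta N$, so at most $4y\eta N/d$ nodes do so.

These numbers sum to at most $\gamma N$.

The *checkpoints* are $t_0$ and the times at which successive batches of $\kappa N/y$ bulk mergers are completed. By (F4) there are at most $1+2/\kappa$ of them. At a checkpoint put $b=Q(\mu-3\gamma)$ and $b'=Q(\mu-4\gamma)$. We say that there is a *gap* if $b'\ge b+2d$.

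If there is no gap, (7) with $s=b'$ shows that $Q(\mu-3\gamma)$ rises by at most $3d$ up to the next checkpoint. It starts at no more than $2y$. So $a\le Q(\mu-3\gamma)<2.7y$ until the first gap, at all times before $\tau$. If no gap occurs before $\tau$, then $\tau\le\sigma$.

Otherwise let $t_1<\tau$ be the first checkpoint with a gap, and put $z=b+d$. Define

$$q_*=(\mu+2\gamma)^2+2\gamma,\qquad h=\eta N/y,\qquad\Delta=h\,q_*^{-m}.$$

Let $t_2$ be the earliest of $\tau$, $t_1+\Delta$ and the next checkpoint. For $t_1\le t<t_2$,

$$T(z+)<\mu-2\gamma,\qquad T(z+x')\ge\mu-4\gamma,\qquad y\le a\le z<3y,\qquad z+x'\le2a.\tag{8}$$

The first bound is (7), and the second holds because $z+x'\le b'$. The third follows from the first, and the fourth from the second and (5). It now suffices to show that $t_2=\tau$.

**Step 3: bulk mergers are slow.** We show that, with probability $1-O(x/N)$, the next checkpoint is not reached by time $t_2$.

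Call a step *slow* if $q_t(S_t)\le q_*$. By (F2), a step is slow with probability at most $q_*^m$. By Lemma 1 with $Y\equiv1$, at most $2h$ slow steps occur in $[t_1,t_2)$, except with probability $O(1/h)=O(x/N)$. Assume this bound.

Put $G=\lfloor(1+\gamma^2)^{m/3}\rfloor$. As $q_*\ge2\gamma$, there is a constant $J$ depending only on $\gamma$ with $3+\log_Gq_*^{-m}\le J$ for large $N$.

Divide $[t_1,t_2)$ into *epochs*. At the start of an epoch, freeze the values $a_0=a$ and $u=Q(\mu+\gamma)$. By (6), $u<x'$. The epoch ends when $T(Gu+)>\mu+2\gamma$, or at $t_2$.

By (F1), an epoch can end before $t_2$ only if $u\ge\gamma N/(2G\Delta)\ge yq_*^m/G$. The next value of $u$ then exceeds $Gu$. Hence there are at most $J$ epochs.

Fix an epoch, and call a step in it *high* if $S\ge2a_0$. Put $w_i=2a_0+iGu$.

*(a) The top advances slowly.* If $w_i\le9y$, then among the first $ih$ high steps, every one with score above $w_i$ is slow.

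We use induction on $i$, the case $i=0$ being empty. Until high step number $(i+1)h$, the steps with score above $w_i$ comprise at most $2h$ slow ones and at most $h$ others. At the start of the epoch, $T(2a_0+)\le\eta$ by (5). So (F1) gives

$$T(w_i+)\le\eta+3h\cdot18y/N\le\gamma.$$

Together with $T(Gu+)\le\mu+2\gamma$, (F3) yields $q(w_{i+1}+)\le q_*$. Every step in this period with score above $w_{i+1}$ is therefore slow.

*(b) The bottom advances quickly.* Fix $j\ge1$ and put $D_j=jG^2u$. Except with probability $O(1/h)$, if the epoch contains $jh$ high steps, then

$$Q(\mu-2\eta)>a_0+D_j\tag{9}$$

when the last of them is taken.

Consider the steps at which (9) fails. Call such a step a *push* if the winning pair lies in

$$R(\mu-2\eta,\mu-\eta)\times R(\mu+\gamma/2,\mu+\gamma).$$

A push adds at least $u$ nodes to a cluster with size in $[a_0,a_0+D_j]$. That cluster has at least $y$ nodes, and each node can be pushed at most $D_j/u+1$ times. So there are at most $n=2jG^2N/y$ pushes.

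Pairs with one end in $R(\mu-2\gamma,\mu-\gamma)$ and the other in $R(\mu,\mu+\gamma/2)$ form a fraction $\gamma^2$ of all pairs. Their scores are at least those of all pushing pairs. By (6) and (8), their scores are below $z+x'\le2a_0$. Hence (F2) gives

$$P(\text{push})\ge\frac{\eta\gamma}{2}\big(q(2a_0)+\gamma^2\big)^{m-1},\qquad P(\text{high})=q(2a_0)^m.$$

Lemma 1 applies with $\rho=O(G^{-3})$, so that $\rho n\le jh/2$ for large $N$. Taking $r=jh/2$ proves (b).

*(c) Counting bulk mergers.* Apply (b) in every epoch, for all $j=1,G,G^2,\dots$ with $jh\le\Delta$. There are at most $J$ such values.

Up to high step number $h$, a bulk merger either is high or involves a cluster smaller than $a_0$. By (6) and (F4), there are at most $h$ of the second kind. This period thus contains at most $2h$ bulk mergers.

Now consider the period after high step $jh$, up to high step $jGh$ or the end of the epoch. By (8) and (9), $a_0+D_j<z\le2a_0$. So $w_{jG}=2a_0+D_j\le9y$. By (6), (9) and (F4), at most $2h$ bulk mergers in this period involve a cluster of size at most $a_0+D_j$. All others have score above $w_{jG}$ and are slow by (a).

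Summing over periods and epochs, there are at most $2h+J(2J+2)h$ bulk mergers in $[t_1,t_2)$. Since $\eta$ is small in terms of $\gamma$, this is less than $\kappa N/y$.

**Step 4: stragglers are collected.** During $[t_1,t_2)$, at least $\gamma N$ nodes have size in $[y,z]$, by (6) and (8). Put $\nu=\mu-4\gamma$. By (8) and (F3), $q(z+x')\ge\nu(2-\nu)$.

A node with size in $[x,x')$ therefore joins the bulk with probability at least $\gamma(x/N)[\nu(2-\nu)]^m$ in each step. It fails to do so in $\Delta$ such steps with probability at most $e^{-H}$, where

$$H=\frac{8\gamma\eta}{K^2}\left[\frac{\nu(2-\nu)}{q_*}\right]^m.$$

As $\gamma\to0$, the bracket tends to $f(\mu)\ge(1+\varepsilon)f(\theta)$, uniformly in $\mu$. We may thus assume that it is at least $(1+\varepsilon/2)f(\theta)$. Since $f(\theta)^m=\ln\ln N$ and $m\to\infty$, we get $H\ge4\ln\ln N$.

If $t_2=t_1+\Delta<\tau$, then more than $\ell N$ of the nodes of initial size at least $x$ have failed in this way. By Markov's inequality, this has probability at most $e^{-H}/\ell\le(\ln N)^{-2}$. Together with Step 3, this gives $t_2=\tau$ with the required probability. ∎

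### S4. The final mergers and the proof of Theorem 1

A link raises $C_1$ by at most the size of the smaller cluster it joins. A gap $g\ge\varepsilon N$ therefore requires two clusters of size at least $g$. Lemma 2 then gives $2g<(\theta+\varepsilon)N$, which is the upper bound in (2).

For the remaining claims we may assume $\theta\ge20\varepsilon$, since otherwise the lower bound holds up to $O(\varepsilon)$. Start with $x=1$ and $\mu=\theta-\varepsilon$, and iterate Lemma 3 while $x\le\delta N$. The losses $\ell$ sum to at most $\varepsilon$, and the failure probabilities sum to $O(\delta)+o(1)$. We reach a time at which

$$T(\delta N)\ge\theta-2\varepsilon,\qquad C_1\le\sqrt{N\chi}\le K\sqrt\delta\,N\le\varepsilon N.\tag{10}$$

Let $W$ be the set of nodes of size at least $\delta N$ at this time. Call a cluster *major* if it meets $W$. While two major clusters exist, Lemma 2 with $\delta$ in place of $\varepsilon$ gives $T(\sqrt N)<\theta+\varepsilon$. So at most $3\varepsilon N$ nodes outside $W$ have size at least $\sqrt N$.

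Let $s$ be the sum of the two smallest major sizes. In each step these two clusters merge with probability at least $\delta^2(q(s+)+\delta^2)^{m-1}$, whereas $P(S>s)=q(s+)^m$. The ratio of the second probability to the first tends to zero, and there are at most $1/\delta$ major mergers. So whp every major merger joins two smallest major clusters.

Let the last major merger join clusters of sizes $b_1\le b_2$. Then

$$(\theta-2\varepsilon)N\le b_1+b_2\le(\theta+\varepsilon)N.$$

Since $b_2>4\varepsilon N$, the larger cluster arose from earlier major mergers. Consider the last of these. Its two partners were no larger than any other major cluster at that time, and so had size at most $b_1$. Afterwards the cluster gained only nodes outside $W$. Hence $b_2\le2b_1+3\varepsilon N$.

All other clusters are smaller than $b_2$. The last major merger thus raises $C_1$ by

$$b_1\ge(\theta-5\varepsilon)N/3\ge\theta N/4.$$

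The factor $1/3$ has the same origin as in the overtaking argument of [2].

Every earlier gap is at most $3\varepsilon N$, unless it comes from a merger among at least three major clusters. In that case it is at most $(\theta+\varepsilon)N/3$. After the last major merger, $C_1\ge(\theta-2\varepsilon)N$, so Lemma 2 gives $C_2<4\varepsilon N<\theta N/4$ forever.

The last major merger is therefore the link $L^*$, and its gap is $\Delta C_{\max}-O(\varepsilon)N$. Letting $N\to\infty$, then $\delta\to0$ and $\varepsilon\to0$ proves Theorem 1. ∎

### S5. Proof of Theorem 2

**Few choices.** Fix $\varepsilon>0$ and suppose that $C_2\ge\varepsilon N$ at some time $t^*$. We follow S2 with $\eta=1/\lceil40k/\varepsilon\rceil$. Now (4) holds with $\mu\ge2\varepsilon$, there are $O(k^2)$ choices of $(i,\mu)$, and $(\mu-3\eta)^k\ge\mu^k/2$. Put

$$\pi=P(\mathrm{Bin}(k,\varepsilon/2)\ge2),\qquad A=7\mu^{1-k}/\pi,\qquad\zeta=N^{-1/(10k)}.$$

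For $\sqrt{x_0x_1}\le x\le x_1$, define $y,\Delta,\tau_x,W$ as in S2.

*Coalescence.* Suppose at least $\varepsilon N/2$ nodes of $W$ lie in clusters of size at most $\zeta N$. Two clusters meeting $W$ merge if all $k$ draws fall in $W$, at least two fall in these small clusters, and no two fall in the same small cluster. This has probability at least

$$(\mu-3\eta)^k(\pi-k^2\zeta/\varepsilon)\ge\pi\mu^k/3.$$

At most $\mu N/x$ such mergers are possible, so this phase ends within $6\Delta/7$ steps. Any two clusters larger than $\zeta N$ merge with probability at least $\zeta^k=N^{-1/10}$ per step. So $C_1(\tau_x+\Delta)>(\mu-\varepsilon)N$, except with probability $o(N^{-1/3})$. As in S2, we get $t^*<\tau_x+\Delta$ and $Z_0\ge\eta N/3$.

*Survival.* Follow each cluster that has size in $[y,x)$ at time $\tau_x$. Declare it lost when, having size at most $2x$, it merges with a cluster of size at least $x_0$. All other draws in that step must have size at least $x_0$. While $T(x_0)\le\mu$, the loss probability per step is thus at most $p=2k(x/N)\mu^{k-1}$, and

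$$H=p\Delta=14k/\pi\le28k+O(1).$$

The submartingale estimate of S2 shows that clusters of total original size at least $\eta e^{-2H}N/6$ are not lost.

A cluster that is not lost can exceed size $2x$ only by gaining more than $x$ nodes from clusters smaller than $x_0$. All such gains total at most $\Delta x_0\le AN^{1-\eta/4}$. This also bounds the total original size of the clusters concerned, and it is negligible.

So at time $t^*$ the window $[y,2x]$ holds a fraction at least $\eta e^{-2H}/7$ of the nodes. There are $\Omega(\eta\ln N/k)$ disjoint windows. Their total fraction is $\Omega(k^{-3}e^{-56k}\ln N)$, which diverges for $k\le\frac1{60}\ln\ln N$. Hence whp $C_2<\varepsilon N$ at all times, and $\Delta C_{\max}=o(N)$.

**Many choices.** We prove Lemma 3 for clique competition with $0.98\le\mu\le0.99$ and $k\ge\alpha\ln\ln N$. The constants $\gamma,\eta,K$ are now absolute.

In Step 1, a score above $s$ requires $k-1$ draws of size above $s/2$. So

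$$P(S>s,\ \text{bad})\le k(\mu-\eta)^{k-6}\min\{1,2K^2x/s\}^5.$$

Drawing the first two nodes from different clusters in $R(\mu-\eta/2,\mu)$, and the rest from $R(0,\mu-\eta/2)$, gives

$$P(Y=1)\ge(\eta^2/8)(\mu-\eta/2)^{k-2}.$$

Again $\rho=o(1)$, so (5) holds. The proofs of (6) and (7) do not depend on the rule. By (7) with $s=2y$, we have $a<3y$ at all times before $\tau$ until $n=\kappa N/y$ bulk mergers have occurred after $t_0$.

A node with size in $[x,x')$ joins the bulk if one draw falls in its cluster and all others fall in the bulk. This has probability at least $k(x/N)T(y)^{k-1}$. A bulk merger has probability at most $T(y)^k$. The node therefore stays below size $x'$ through $n$ bulk mergers with probability at most

$$(1+kx/N)^{-n}\le e^{-4\kappa k/K^2}+2^{-n}\le(\ln N)^{-4}+O\big((x/N)^2\big),$$

provided $\alpha$ is large. Markov's inequality completes the proof of Lemma 3 in this setting.

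Iterating from $\mu=0.99$ gives, with probability $1-O(\delta)-o(1)$, a time with $T(\delta N)\ge0.98$ and $C_1\le N/2$. Define $W$ and major clusters as in S4, and let $b$ be the second smallest major size.

The two smallest major clusters merge with probability at least $\delta^2T(b)^{k-2}$. A cluster larger than $b$ is selected with probability at most $k(T(b)-\delta)^{k-1}$. The ratio of the second probability to the first tends to zero. So whp no cluster larger than $b$ is selected before the last major merger.

Consider the first link after which $C_1>N/2$. If it gives $C_1>0.7N$, its gap exceeds $N/5$. Otherwise the new largest cluster is not selected again until only two major clusters remain. The other one then contains at least $0.28N$ nodes of $W$, and their merger causes a gap of at least that size. Letting $\delta\to0$ proves the theorem. ∎
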